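\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\Q{\mathcal{Q}}
\def\W{\mathcal{W}}
\def\HH{\mathcal{H}}
\def\x{\mathsf{x}}
\def\y{\mathsf{y}}
\def\rr{\mathsf{r}}
\def\mm{\mathsf{m}}
\def\Lb{{\underline{L}}}

\begin{document}

\title[1D waves with non-integrable data]{On one-dimensional semilinear wave equations with null conditions and non-integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one space dimension, semilinear wave systems with null conditions are known to have global solutions when the gradient of the data is small in a weighted Sobolev space or, more generally, in $L^1$. We prove that integrability is not needed. For any finite $p$, it suffices that the data and their iterated integrals of order at most $\lfloor p\rfloor$ are small in $p$-variation. This gives global solutions without weights for small data in the critical Besov space, and with high probability for randomized data of small energy. The result is sharp: solutions can blow up if the iterated integrals of order $\lfloor p\rfloor$ are left out, or if $p=\infty$.
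\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The small data theory of the semilinear wave equations
\begin{equation*}
\Box \Phi = Q(\partial \Phi, \partial \Phi)
\end{equation*}
depends strongly on the dimension. In $\R^{3+1}$, Klainerman \cite{Kl} and Christodoulou \cite{Ch} obtained global solutions when $Q$ is a null form, by combining the cancellations in $Q$ with the decay of linear waves. In $\R^{1+1}$ there is no such decay. For wave maps, Gu \cite{Gu} used the geometry of the target to prove global regularity, and Nakamura \cite{Na} treated nonlinearities that contain the square of a null form. Luli, Yang and Yu \cite{LYY} proved global existence for all systems with constant coefficient null forms, provided that the data $(F,G)$ are small in the weighted sense
\begin{equation}\label{LYY}
\sum_{k=0,1}\int_{\R}(1+|x|)^{2+2\delta}\big(|\partial_x^kF'|^2+|\partial_x^kG|^2\big)dx\leq\varepsilon^2,\qquad 0<\delta<1.
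\end{equation}
Their method was extended to quasilinear systems by Zha \cite{Zha}, and to the stability of traveling waves by Cha and Shao \cite{CS}.

\medskip

Condition \eqref{LYY} makes $(F',G)$ small in $L^1(\R)$, and for semilinear systems this is already enough. The $L^1$ theory goes back to Tartar \cite{Tar} for first order systems. For equations of wave map type it was developed by Keel and Tao \cite{KT}, see also Brze\'zniak, Jendrej and Rana \cite{BJR}. To our knowledge, smallness in $L^1$ is the weakest hypothesis under which global existence has been proved for a general null form. More is known locally. Wave maps are locally well-posed in $H^s$ for $s>\frac12$ by Machihara, Nakanishi and Tsugawa \cite{MNT}. They are also locally well-posed in $C^s$ for $s>\frac12$, and almost surely for Brownian data, by Bringmann, L\"uhrmann and Staffilani \cite{BLS}. These results are not scale invariant and do not give global solutions for general null forms.

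\medskip

The $L^1$ theory estimates the interaction of two waves in absolute value, so it cannot profit from oscillations in the data. The purpose of this paper is to prove a global existence theorem which does, and to determine its exact range of validity.

\bigskip

Let $L=\partial_t+\partial_x$ and $\Lb=\partial_t-\partial_x$. For $\Phi:\R^{1+1}\to\R^n$, we study the system
\begin{equation}\label{main equation}
\begin{split}
L\Lb\Phi^l&=\sum_{i,j=1}^n\Gamma^l_{ij}(\Phi)\,L\Phi^i\,\Lb\Phi^j,\qquad l=1,\dots,n,\\
(\Phi,\partial_t\Phi)\big|_{t=0}&=(F,G).
\end{split}
\end{equation}
The coefficients $\Gamma^l_{ij}$ are smooth and bounded together with all their derivatives. No symmetry is assumed. Constant coefficients give the systems of \cite{LYY}, and wave maps into compact manifolds are also included. The data are smooth, with no a priori condition at infinity.

We regard the data as a path in $\R^{2n}$,
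\begin{equation*}
z(x)=\Big(F(x),\int_0^xG(y)\,dy\Big).
\end{equation*}
The iterated integrals of a path over an interval $I=[s,s']$ are the tensors
\begin{equation*}
S^k_I(z)=\int_{s<x_1<\dots<x_k<s'}dz(x_1)\otimes\cdots\otimes dz(x_k),\qquad S^0_I(z)=1.
\end{equation*}
Vectors and tensors always carry the $\ell^1$ norm. Following Lyons \cite{Ly}, we set
\begin{equation}\label{norm}
\|z\|_{p,m}=\Big(\sup_{\mathcal P}\sum_{I\in\mathcal P}\max_{1\leq k\leq m}|S^k_I(z)|^{p/k}\Big)^{1/p},\qquad \|z\|_p=\|z\|_{p,\lfloor p\rfloor},
\end{equation}
where $\mathcal P$ runs over the finite families of non-overlapping compact intervals. We have $\|\varepsilon z\|_p=|\varepsilon|\,\|z\|_p$ and $\|z\|_p\leq\|(F',G)\|_{L^1}$. For $p<2$, $\|z\|_p$ is the usual $p$-variation of $z$.

Our main result is the following.

\begin{theorem}\label{main theorem}
For every $1<p<\infty$ there are constants $\varepsilon_0,C>0$, depending only on $p$ and $\Gamma$, with the following property. If
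\begin{equation*}
\|z\|_p\leq\varepsilon_0,
\end{equation*}
then \eqref{main equation} has a unique smooth solution on $\R^{1+1}$. It satisfies
\begin{equation}\label{pointwise}
\begin{split}
|L\Phi(t,x)-L\Phi(0,x+t)|&\leq C\|z\|_p\,|L\Phi(0,x+t)|,\\
|\Lb\Phi(t,x)-\Lb\Phi(0,x-t)|&\leq C\|z\|_p\,|\Lb\Phi(0,x-t)|.
\end{split}
\end{equation}
Moreover, $L\Phi(t,x-t)$ and $\Lb\Phi(t,x+t)$ converge, locally uniformly in $x$, as $t\to\pm\infty$.
\end{theorem}

Thus the hypothesis only involves signed integrals of the data, while the conclusion is pointwise. By dominated convergence, the solution scatters in every weighted $L^q$ space, $q<\infty$, that contains $(F',G)$. The data may decay arbitrarily slowly in the scale of powers. For instance, let $F=0$ and $G=\varepsilon\,\partial_x\big((1+x^2)^{-d/2}\sin x\big)e$ with $e\in\R^n$ and $d>0$. Then $\|z\|_p=O(\varepsilon)$ for $p>\max(1,1/d)$.

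The case $p=2$ gives a result in standard function spaces. Let $P_j$, $j\in\mathbb Z$, be the Littlewood--Paley projections. Recall that $\dot B^{-1/2}_{2,1}$ consists of the distributions $f=\sum_jP_jf$ with $\sum_j2^{-j/2}\|P_jf\|_{L^2}<\infty$.

\begin{corollary}\label{besov}
The conclusions of Theorem \ref{main theorem} hold if $(F',G)$ is sufficiently small in $L^1+\dot B^{-1/2}_{2,1}$. In particular, they hold if $G=H'$ and $F,H$ are small in the unweighted space $H^1(\R)$.
\end{corollary}

This is the critical Besov space of Tataru's theorem \cite{Tat} on wave maps in higher dimensions. In one dimension, Tao \cite{Tao} showed that wave maps are ill-posed in this space. There is no conflict, because we do not propagate the Besov norm.

The range $p>2$ allows us to reach the energy space, up to a random choice of signs. We use a randomization in physical space, as in \cite{Mu}. Fix $\chi\in C_c^\infty(\R)$ with $\chi\geq0$ and $\sum_{j\in\mathbb Z}\chi(x-j)=1$, and let $\epsilon_j$ be independent symmetric signs.

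\begin{corollary}\label{random}
Let $f,g\in C^\infty\cap L^2(\R;\R^n)$ and $(F',G)=\sum_j\epsilon_j\chi(x-j)\,(f,g)$. Then the conclusions of Theorem \ref{main theorem} hold with probability at least
\begin{equation*}
1-C\exp\big(-c\,\|(f,g)\|_{L^2}^{-2}\big),
\end{equation*}
where $c,C>0$ depend only on $\Gamma$ and $\chi$.
\end{corollary}

The space $L^2$ is the right threshold here, see Remark \ref{random sharp}.

One could hope to strengthen Theorem \ref{main theorem} by using fewer iterated integrals, or by reaching $p=\infty$. Both attempts fail, already for the following system with constant coefficients:
\begin{equation}\label{example}
L\Lb\Phi^l=l\cdot L\Phi^l\cdot\Lb(\Phi^1+\Phi^2),\qquad l=1,2.
\end{equation}

\begin{theorem}\label{blow up}
Let $\varepsilon>0$. Each of the following conditions is satisfied by some data $F=0$, $G\in C_c^\infty(\R;\R^2)$ for which \eqref{example} has no smooth solution on $\{t\geq0\}$:
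\begin{itemize}
\item[(a)] $\|z\|_{p,\lfloor p\rfloor-1}\leq\varepsilon$, where $p\in[2,\infty)$ is given;
\item[(b)] $|S^k_I(z)|\leq\varepsilon^k$ for all $k\geq1$ and all intervals $I$.
\end{itemize}
In both cases, for any given $m$, we can also require $\sum_{k\leq m}\int(1+|x|)|\partial_x^kG|^2dx\leq\varepsilon$.
\end{theorem}

In particular, smallness of the usual $p$-variation implies global existence for all null forms if and only if $p<2$.

Our last result concerns large solutions. A smooth solution on $\{t\geq0\}$ is called \emph{$p$-regular} if there is a finite measure $\omega$ on $\R$, without atoms, such that the bounds
\begin{equation}\label{control}
|S^k_I|\leq\omega(I)^{k/p},\qquad 1\leq k\leq\lfloor p\rfloor,
\end{equation}
hold for $z$ and for the restriction of $\Phi$ to every null ray in $\{t\geq 0\}$. The rays are parametrized by $x+t$ or $x-t$. Examples are the solutions in Theorem \ref{main theorem}, the traveling waves $F(x+t)$ with $\|F\|_p<\infty$, and the wave maps into compact Riemannian manifolds with $(F',G)\in L^1$. We set
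\begin{equation*}
d_p(z,\tilde z)=\max_{1\leq k\leq\lfloor p\rfloor}\Big(\sup_{\mathcal P}\sum_{I\in\mathcal P}|S^k_I(z)-S^k_I(\tilde z)|^{p/k}\Big)^{k/p}.
\end{equation*}

\begin{theorem}\label{stability}
Let $1<p<\infty$ and let $\Phi$ be a $p$-regular solution. There are $\eta_*,C>0$, depending only on $p$, $\Gamma$ and an upper bound for $\omega(\R)$, such that all smooth data $(\tilde F,\tilde G)$ with
\begin{equation*}
\eta:=|F(0)-\tilde F(0)|+d_p(z,\tilde z)\leq\eta_*
\end{equation*}
lead to a $p$-regular solution $\tilde\Phi$ on $\{t\geq0\}$, and $\sup|\Phi-\tilde\Phi|\leq C\eta$.
\end{theorem}

All these results use that the nonlinearity is bilinear in $\partial\Phi$. We make no claim for the more general nonlinearities of \cite{Zha,CS}.

\medskip

Let us explain the mechanism of the proof. Along a left-going null line, $L\Phi$ solves a linear differential equation driven by the restriction of $\Phi$ to that line. By Lyons' theory, it stays bounded as long as this restriction satisfies \eqref{control}. The problem is therefore to propagate \eqref{control} from the initial line to all null lines. We write \eqref{main equation} as the flatness of a connection with values in an algebra of words. Flatness gives a relation between the iterated integrals on the two halves of the boundary of a characteristic square, with an error whose order is as high as we wish. We then cut a long thin characteristic strip into squares. There are many of them, but the total error is still negligible. Consequently, the iterated integrals across the strip are transported along it by a finite dimensional \emph{linear} equation, and a continuity argument closes.

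Several of the tools are classical. The estimates for a single path (Lemmas \ref{extension} and \ref{linear}) are versions of results of Lyons \cite{Ly} and Davie \cite{Da}. The subdivision argument is that of the sewing lemma \cite{Gub,FPM}, which we use in two variables. Writing an equation as a flatness condition in an algebra given by generators and relations goes back to Wahlquist and Estabrook \cite{WE}. Rough differential equations along null lines, in paracontrolled form, already appear in \cite{BLS}.

\section{Preliminaries: iterated integrals and linear estimates}

In Sections 2 and 3 we fix $1<p<\infty$ and put
\begin{equation*}
N=\lfloor p\rfloor,\qquad M=2N+1,\qquad\text{so that}\quad M+1>2p,\quad M+1-p>N.
\end{equation*}
Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $p$ and $\Gamma$.

We use the null coordinates $u=x+t$ and $v=x-t$. Then $L=2\partial_u$, $\Lb=-2\partial_v$, the initial line is the diagonal $u=v$, and the system reads
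\begin{equation}\label{null equation}
\partial_u\partial_v\Phi^l=\sum_{i,j}\Gamma^l_{ij}(\Phi)\,\partial_u\Phi^i\,\partial_v\Phi^j.
\end{equation}
A \emph{segment} is a horizontal segment $I\times\{v\}$, a vertical segment $\{u\}\times I$, or a segment $\{(s,s):s\in I\}$ of the diagonal. It is oriented by the increasing parameter in $I$. The first two kinds are the null segments.

A \emph{cell} $\Q$ is either a compact rectangle $I\times J\subset\{u\geq v\}$ or a triangle $\{(u,v)\in I\times I:u\geq v\}$. In the second case we put $J=I$. The boundary of $\Q$ consists of two curves from $(\min I,\min J)$ to $(\max I,\max J)$. The future boundary $\partial_+\Q$ is a horizontal segment followed by a vertical one. The past boundary $\partial_-\Q$ is a vertical segment followed by a horizontal one if $\Q$ is a rectangle, and a segment of the diagonal if $\Q$ is a triangle.

We recall the standard local theory. On a triangle $\Q$, smooth data give a unique smooth solution on $\Q\cap\{t<T^*\}$ for a maximal $T^*>0$. If $T^*$ is smaller than the height of $\Q$, then $\partial\Phi$ is unbounded on this set.

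\medskip

A \emph{control} is a finite measure $\omega$ on $\R$ without atoms which, on each compact set, dominates a positive multiple of Lebesgue measure. For a segment $\sigma$ with parameter interval $I$ we write $\omega(\sigma)=\omega(I)$. A cell has \emph{size at most $a$} if $\omega(I),\omega(J)\leq a^p$.

If the interval $I'$ begins where $I$ ends, we have Chen's identity
\begin{equation}\label{chen}
S^k_{I\cup I'}=\sum_{j=0}^kS^j_I\otimes S^{k-j}_{I'}.
\end{equation}

\begin{remark}\label{existence of controls}
If $\|z\|_p<\infty$, then $z$ satisfies \eqref{control} for a control whose total mass is arbitrarily close to $\|z\|_p^p$. Indeed, let $w(x)$ be the supremum in \eqref{norm} over families of intervals in $(-\infty,x]$. Then $|S^k_{[s,s']}|^{p/k}\leq w(s')-w(s)$. Cutting off a family in $(-\infty,x+h]$ at the point $x$ changes the sum by $O(h)$, locally uniformly in $x$, because of \eqref{chen} and the boundedness of the $S^k_I$. So $w$ is continuous, and we add a small multiple of $(1+x^2)^{-1}dx$ to $dw$.

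The same argument, applied to each $k\le N$, shows the following. If also $d_p(z,\tilde z)\leq\eta$, then $|S^k_I(z)-S^k_I(\tilde z)|\leq\eta\,\omega(I)^{k/p}$ for $k\leq N$, with a control of mass at most $N+1$.
\end{remark}

In order to estimate solutions and their differences at the same time, we work with pairs. Given $\eta>0$, let $\A=\R\times\R$ with the componentwise product and the norm
\begin{equation*}
|(c,\tilde c)|=\max(|c|,|\tilde c|)+\eta^{-1}|c-\tilde c|.
\end{equation*}
This norm is submultiplicative and $|1|=1$. Vectors and tensors over $\A$ carry the $\ell^1$ norm of their coefficients, and matrices the operator norm. A pair of real solutions is an $\A^n$-valued solution, and its iterated integrals over $\A$ are the pairs of the real ones. A single solution $\Phi$ is identified with $(\Phi,\Phi)$. For Theorem \ref{main theorem} alone, one may read $\A=\R$ everywhere.

Let $\C$ be the algebra of smooth functions on $\R^n$ that are bounded with all their derivatives. They act on $\A^n$ componentwise. A point $\phi\in\A^n$ is \emph{admissible} if its two components in $\R^n$ differ by at most $2\eta$. The admissible points form a convex set, on which $|f(\phi)|\lesssim\|f\|_{C^1}$. Hence, for admissible $\phi$ and $\phi+\Delta$, Taylor's formula with integral remainder gives
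\begin{equation}\label{taylor}
f(\phi+\Delta)=\sum_{j\leq m}\frac1{j!}(\Delta\cdot\partial)^jf(\phi)+O_{f,m}(|\Delta|^{m+1}).
\end{equation}
This constant, like those in all the lemmas below, is independent of $\eta$.

\medskip

We will repeatedly bisect intervals into two parts of equal $\omega$-measure. After $j$ steps, a compact interval is divided into $2^j$ intervals of \emph{generation} $j$, whose lengths tend to zero uniformly. The resulting recursions all have the following form.

\begin{lemma}\label{dyadic}
Let $0<a\leq1$, $a_j=2^{-j/p}a$, $d\in\{1,2\}$ and $m>dp$. Suppose that $e_j\geq0$, $e_j\to0$ and
\begin{equation*}
e_j\leq(1+Ca_j)e_{j+1}+C2^{dj}a_j^m.
\end{equation*}
Then $e_0\leq C'a^m$, where $C'$ depends only on $C$, $p$ and $m$.
\end{lemma}
\begin{proof}
Iteration gives $e_0\leq\prod_j(1+Ca_j)\cdot Ca^m\sum_j2^{(d-m/p)j}$.
\end{proof}

All paths below are piecewise smooth.

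\begin{lemma}\label{extension}
Suppose that a path in $\A^{2n}$ satisfies \eqref{control} on all subintervals of $I$, and that $\omega(I)\leq a^p\leq1$. Then $|S^k_I|\lesssim a^k$ for all $k\leq M$.
\end{lemma}
\begin{proof}
We use induction on $k>N$. Let $e_j$ be the sum of $|S^k|$ over the intervals of generation $j$. Since $k\geq2$, we have $e_j\to0$. By \eqref{chen} and the induction hypothesis, $e_j\leq e_{j+1}+C2^ja_j^k$. Since $k>p$, Lemma \ref{dyadic} applies.
\end{proof}

We now introduce the algebra attached to \eqref{null equation}. We denote the standard basis of $\R^{2n}$ by the letters $\x_1,\dots,\x_n,\y_1,\dots,\y_n$, so that tensors are linear combinations of words. Let $\D$ be the free left $\C$-module on all words, including the empty word $1$. It is an associative algebra, with the product given by concatenation and the rules
\begin{equation}\label{commute}
\x_if=f\x_i+\partial_if,\qquad \y_if=f\y_i+\partial_if,\qquad f\in\C.
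\end{equation}
(It is the smash product of $\C$ with the tensor algebra.) Let $\I$ be the two-sided ideal generated by the elements
\begin{equation}\label{relations}
\rr_{ij}=\y_j\x_i-\x_i\y_j+\sum_l\Gamma^l_{ij}\,(\x_l-\y_l).
\end{equation}
A word is \emph{normal} if all its letters $\x$ precede all its letters $\y$. The next lemma is a simple case of the argument in \cite{Be}.

\begin{lemma}\label{normal form}
There is a left $\C$-linear projection $\pi$ of $\D$ onto the $\C$-span of the normal words whose kernel is $\I$. It increases neither the length of a word nor the number of its letters $\x$.
\end{lemma}
\begin{proof}
By \eqref{commute}, both $\y_j\x_i-\x_i\y_j$ and $\x_l-\y_l$ commute with $\C$, and so does $\rr_{ij}$. Hence $\I$ is the left $\C$-span of the \emph{generators} $w\rr_{ij}w'$, where $w,w'$ are words. We rank words first by their length, and then by the number of pairs of positions with a $\y$ before an $\x$. The generator $w\rr_{ij}w'$ equals its \emph{leading word} $w\y_j\x_iw'$ plus a combination of words of lower rank, none of which has more letters $\x$.

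We define $\pi$ by induction on the rank. It fixes normal words. Any other word is written as $w\y_j\x_iw'$ using the leftmost factor of the form $\y_j\x_i$, and we require $\pi(w\rr_{ij}w')=0$. Then $D-\pi D\in\I$ for all $D$, and the last assertion of the lemma holds.

It remains to show that $\pi$ annihilates every generator. We use induction on the rank of the leading word. Two factors of the form $\y_j\x_i$ cannot overlap. So a generator that was not used in the definition has the form $w_1\mm w_2\rr'w_3$, with leading word $w_1\mm w_2\mm'w_3$. Here $\mm,\mm'$ are the leading words of two elements $\rr,\rr'$ of \eqref{relations}, and $\mm$ is the leftmost such factor. We have
\begin{equation*}
w_1\mm w_2\rr'w_3=w_1\rr w_2\mm'w_3+w_1(\mm-\rr)w_2\rr'w_3-w_1\rr w_2(\mm'-\rr')w_3.
\end{equation*}
The first term on the right is annihilated by definition. After moving all functions to the left, the other two are combinations of generators with leading words of lower rank.
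\end{proof}

We extend scalars from $\R$ to $\A$. For $D=\sum f_ww$ and an admissible $\phi$, put
\begin{equation*}
D|_\phi=\sum f_w(\phi)w,\qquad \pi_\phi D=(\pi D)|_\phi.
\end{equation*}
Let $\W_m$ be the $\A$-span of the words of length at most $m$. The maps $\pi_\phi$ are uniformly bounded on $\W_{3M}$. Since $\pi$ is left $\C$-linear and $\I$ is an ideal, we have
\begin{equation}\label{right product}
\pi_\phi D=\pi_\phi(D|_\phi),\qquad \pi_\phi(DD')=\pi_\phi\big((\pi_\phi D)D'\big).
\end{equation}
For a path in $\A^{2n}$ we write $S_I=\sum_{k=0}^MS^k_I\in\W_M$. Multiplication by $S_I$ from the left moves the point at which the coefficients are evaluated.

\begin{lemma}\label{base point}
Suppose that $S=S_I$ satisfies $|S^k|\lesssim a^k$ for $k\leq M$, with $a\leq1$. Let $\Delta^i$ be the sum of the coefficients of $\x_i$ and $\y_i$ in $S^1$, and let $\phi$ and $\phi'=\phi+\Delta$ be admissible. Then, for $f\in\C$ and $D\in\W_{2M}$,
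\begin{align}
(Sf)|_\phi&=f(\phi')S+O_f(a^{M+1}),\label{shift}\\
\pi_\phi(SD)&=\pi_\phi(S\,\pi_{\phi'}D)+O(a^{M+1}|D|).\label{left product}
\end{align}
\end{lemma}
\begin{proof}
We have the identity
\begin{equation*}
S^mf=\sum_{j=0}^m\frac1{j!}\big((\Delta\cdot\partial)^jf\big)S^{m-j}.
\end{equation*}
To see this, denote the path by $Z$ and differentiate in the right endpoint of $I$. By \eqref{commute}, the derivative of the left side is $S^{m-1}fZ'+S^{m-1}(\Delta'\cdot\partial f)$. By induction on $m$, this is the derivative of the right side. Summing over $m\leq M$, we obtain
\begin{equation*}
(Sf)|_\phi=\sum_{k\leq M}\Big(\sum_{j\leq M-k}\frac1{j!}(\Delta\cdot\partial)^jf(\phi)\Big)S^k,
\end{equation*}
and \eqref{taylor} gives \eqref{shift}. For \eqref{left product}, we may assume that $D$ is a word. Write $\pi D=\sum f_ww$. Then $\pi_\phi(SD)=\pi_\phi(S\,\pi D)=\sum\pi_\phi\big((Sf_w)|_\phi\,w\big)$, and we apply \eqref{shift}.
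\end{proof}

We finally turn to linear equations. Let $A_1,\dots,A_n$ be square matrices with entries in $\C$. The operators $\partial_j+A_j$ obey the same rule \eqref{commute} as $\y_j$. So the subalgebra generated by $\C$ and the letters $\y$ acts on matrix valued functions through
\begin{equation*}
\y_j\cdot g=\partial_jg+A_jg.
\end{equation*}
Let $Y$ be a path of admissible points in $\A^n$, which we identify with $\sum_jY^j\y_j$. For $I=[s,s']$ we define the propagator $R_I$ and its Taylor approximation $E_I$ by
\begin{equation}\label{propagator}
\partial_{s'}R_{[s,s']}=R_{[s,s']}\sum_jA_j(Y(s'))\,\partial_{s'}Y^j(s'),\quad R_{[s,s]}=\mathbf 1,\qquad E_I=(S_I\cdot\mathbf 1)(Y(s)).
\end{equation}

\begin{lemma}\label{linear}
Suppose that $Y$ satisfies \eqref{control} on all subintervals of $I$, and that $\omega(I)\leq a^p\leq1$. Then, with constants that also depend on the $A_j$,
\begin{equation*}
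|R_I-E_I|\lesssim a^{M+1},\qquad |R_I-\mathbf 1|\lesssim a.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{extension}, $E_I=\mathbf 1+O(a)$, so it suffices to prove the first bound. Bisect $I$ into $I_1$ and $I_2$. We use \eqref{chen}, and then apply \eqref{shift} to the entries of the functions $w\cdot\mathbf 1$, where $w$ runs over the words in $S_{I_2}$. This gives
\begin{equation*}
E_I=\big(S_{I_1}\cdot(S_{I_2}\cdot\mathbf 1)\big)(Y(s))+O(a^{M+1})=E_{I_1}E_{I_2}+O(a^{M+1}).
\end{equation*}
Since $R_I=R_{I_1}R_{I_2}$, the errors $\E_I=|R_I-E_I|$ satisfy
\begin{equation*}
\E_I\leq(1+Ca)(\E_{I_1}+\E_{I_2})+\E_{I_1}\E_{I_2}+Ca^{M+1}.
\end{equation*}
As $\log(1+\lambda\E)\leq\lambda\log(1+\E)$ for $\lambda\geq1$, it follows that
\begin{equation*}
\log(1+\E_I)\leq(1+Ca)\big(\log(1+\E_{I_1})+\log(1+\E_{I_2})\big)+Ca^{M+1}.
\end{equation*}
The same holds in generation $j$, with $a_j$ in place of $a$. Let $e_j$ be the sum of $\log(1+\E)$ over generation $j$. On an interval of length $h$ we have $\E=O(h^2)$, with a constant that depends on the path. So $e_j\to0$, and Lemma \ref{dyadic} completes the proof.
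\end{proof}

\section{The proof of the main theorem}

Let $\Phi$ be a smooth $\A^n$-valued solution of \eqref{null equation}. We consider the one-form
\begin{equation*}
\theta=\sum_i\big(\partial_u\Phi^i\,du\;\x_i+\partial_v\Phi^i\,dv\;\y_i\big).
\end{equation*}
Integrating $\theta$ along a curve $\gamma$ in the $(u,v)$-plane gives a path in $\A^{2n}$. We denote its iterated integrals by $S^k(\gamma)$, and put $S(\gamma)=\sum_{k\leq M}S^k(\gamma)$. The vector $\Delta$ of Lemma \ref{base point} is then the increment of $\Phi$ along $\gamma$.

On a null segment, this path is a copy of the restriction of $\Phi$. On the diagonal it is the image of $z$ under the map $(\xi_1,\xi_2)\mapsto\frac12(\xi_1+\xi_2,\xi_1-\xi_2)$. This map and its tensor powers do not increase the $\ell^1$ norm, so bounds for $z$ pass to the diagonal.

For a cell $\Q$, let $\phi$ be the value of $\Phi$ at the common initial point of $\partial_\pm\Q$, and define
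\begin{equation*}
e(\Q)=\pi_\phi\big(S(\partial_-\Q)-S(\partial_+\Q)\big).
\end{equation*}
The following lemma is our form of the Stokes formula.

\begin{lemma}\label{stokes}
Let $\Q$ be a cell of size at most $a\leq1$ on which $\Phi$ is admissible. Suppose that $|S^k(\sigma)|\leq\omega(\sigma)^{k/p}$ for all segments $\sigma\subset\Q$ and all $k\leq N$. Then
\begin{equation*}
|e(\Q)|\lesssim a^{M+1}.
\end{equation*}
\end{lemma}
\begin{proof}
Bisecting $I$ and $J$ divides a rectangle into four rectangles, and a triangle into two triangles and a rectangle. We can pass from $\partial_-\Q$ to $\partial_+\Q$ by crossing these smaller cells one at a time. The step across $\Q'$ replaces a concatenation $\gamma_-=\gamma_1*\partial_-\Q'*\gamma_2$ by $\gamma_+=\gamma_1*\partial_+\Q'*\gamma_2$. Each of these curves consists of at most four segments. By Lemma \ref{extension} and \eqref{chen}, they all satisfy $|S^k|\lesssim a^k$ for $k\leq M$. Therefore
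\begin{equation*}
S(\gamma_-)-S(\gamma_+)=S(\gamma_1)D+O(a^{M+1}),\qquad D=\big(S(\partial_-\Q')-S(\partial_+\Q')\big)S(\gamma_2).
\end{equation*}
Let $\phi'$ be the value of $\Phi$ at the end of $\gamma_1$. Note that $S(\gamma_i)=1+O(a)$ and that $e(\Q')$ is a combination of normal words. By \eqref{right product},
\begin{equation*}
\pi_{\phi'}D=\pi_{\phi'}\big(e(\Q')S(\gamma_2)\big)=e(\Q')+O(a|e(\Q')|).
\end{equation*}
Then \eqref{left product} gives
\begin{equation*}
\pi_\phi\big(S(\gamma_-)-S(\gamma_+)\big)=e(\Q')+O(a|e(\Q')|)+O(a^{M+1}).
\end{equation*}
Adding the steps, we find $|e(\Q)|\leq(1+Ca)\sum_{\Q'}|e(\Q')|+Ca^{M+1}$.

After $j$ subdivisions there are at most $4^j$ cells, each of size at most $a_j=2^{-j/p}a$. The sum $e_j$ of $|e(\cdot)|$ over these cells thus satisfies
\begin{equation*}
e_j\leq(1+Ca_j)e_{j+1}+C4^ja_j^{M+1}.
\end{equation*}
Since $M+1>2p$, the lemma follows from Lemma \ref{dyadic} once we know that $e_j\to0$.

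This is where the equation is used. In the rest of the proof, constants may depend on $\Phi$ and $\eta$. For a rectangle $\Q'$ with sides $h_1,h_2$, the difference $S(\partial_-\Q')-S(\partial_+\Q')$ is a smooth function of $(h_1,h_2)$ that vanishes when $h_1h_2=0$. Expanding it to second order, we see that it equals
\begin{equation*}
h_1h_2\Big(\sum_{i,j}\partial_u\Phi^i\partial_v\Phi^j(\y_j\x_i-\x_i\y_j)+\sum_l\partial_u\partial_v\Phi^l(\x_l-\y_l)\Big)+O\big(h_1h_2(h_1+h_2)\big),
\end{equation*}
with all functions taken at the initial corner. By \eqref{null equation}, the expression in brackets is $\sum\partial_u\Phi^i\partial_v\Phi^j\,\rr_{ij}|_{\phi'}$, which is annihilated by $\pi_{\phi'}$. So $e(\Q')=O(h_1h_2(h_1+h_2))$. For a triangle with side $h$ we simply have $e(\Q')=O(h^2)$. In each generation, the sums of the areas $h_1h_2$ and of the sides $h$ are bounded. The diameters tend to zero, so $e_j\to0$.
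\end{proof}

We can now prove the a priori estimate.

\begin{proposition}\label{a priori}
There are $\varepsilon_1>0$ and $K\geq1$, depending only on $p$ and $\Gamma$, with the following property. Let $\Q$ be a cell of size at most $\varepsilon_1$, and let $\Phi$ be a smooth $\A^n$-valued solution on $\Omega=\Q\cap\{t\leq T\}$. Suppose that on $\Omega\cap\partial_-\Q$ the two components of $\Phi$ differ by at most $\eta$, and that
\begin{equation}\label{incoming}
|S^k(\sigma)|\leq\omega(\sigma)^{k/p},\qquad k\leq N,
\end{equation}
for all segments $\sigma\subset\Omega\cap\partial_-\Q$. Then $\Phi$ is admissible on $\Omega$, and
\begin{equation}\label{bootstrap}
|S^k(\sigma)|\leq K^k\omega(\sigma)^{k/p},\qquad k\leq N,
\end{equation}
for all null segments $\sigma\subset\Omega$. Moreover, for points of $\Omega$ with $v<v'$ and $u'<u$,
\begin{equation}\label{transport}
\begin{split}
|\partial_u\Phi(u,v)-\partial_u\Phi(u,v')|&\lesssim\omega([v,v'])^{1/p}\,|\partial_u\Phi(u,v')|,\\
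|\partial_v\Phi(u,v)-\partial_v\Phi(u',v)|&\lesssim\omega([u',u])^{1/p}\,|\partial_v\Phi(u',v)|.
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
We argue by continuity in $T$. On a null segment of length $h$, the quotient $|S^k(\sigma)|^{1/k}\omega(\sigma)^{-1/p}$ is $O(h^{1-1/p})$, with a constant depending on $\Phi$ and $\omega$. So the best constant in \eqref{bootstrap} is a continuous function of $T$, which vanishes at the initial time of $\Q$. It therefore suffices to assume \eqref{bootstrap} and to improve $K$ to $K/2$.

We will choose $\varepsilon_1$ with $K\varepsilon_1\leq1$. Every point of $\Omega$ is joined to $\Omega\cap\partial_-\Q$ by a null segment, on which $|S^1|\leq1$. Hence $\Phi$ is admissible on $\Omega$. Lemmas \ref{extension}, \ref{linear} and \ref{stokes} now apply in $\Omega$ with the control $K^p\omega$. In Steps 1--4, all implicit constants are independent of $K$.

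The reflection $x\mapsto-x$ exchanges horizontal and vertical segments and replaces $\Gamma^l_{ij}$ by $\Gamma^l_{ji}$. It preserves the hypotheses, because reversing a path does not change $|S^k|$. So we only need to consider a horizontal segment $I'\times\{v_0\}\subset\Omega$. Write
\begin{equation*}
I'=[s,s'],\qquad a=\omega(I')^{1/p}\in(0,\varepsilon_1],\qquad X(v)=S(I'\times\{v\}).
\end{equation*}
Let $v_*=\max J$ if $\Q=I\times J$ is a rectangle, and $v_*=s$ if $\Q$ is a triangle. The strip $I'\times[v_0,v_*]$ lies in $\Omega$. In the second case, so does the triangle over $I'$.

\medskip

\noindent{\bf Step 1: the linear equation.} Let $\kappa$ be the map $\pi$ followed by the deletion of all words that contain a letter $\y$, and let $\kappa_\phi D=(\kappa D)|_\phi$. Since $\pi(D\y_j)=(\pi D)\y_j$, the kernel of $\kappa$ is $\I+\sum_j\D\y_j$. This is a left ideal, so
\begin{equation}\label{left ideal}
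\kappa(D'D)=\kappa(D'\kappa D).
\end{equation}
Let $\HH_m$ be the span of the words of length at most $m$ in the letters $\x$ alone. We define matrices $A_j$ on $\HH_M$ by $A_j(\phi)w=\kappa_\phi(\y_jw)$. By Lemma \ref{normal form}, they preserve every $\HH_m$. By \eqref{commute}, $\kappa(\y_jg)=\partial_jg+A_jg$ for $g\in\C\otimes\HH_M$.

Let $R$ and $E$ be given by \eqref{propagator}, for these matrices and the path $Y=\Phi(s,\cdot)$. For $J'=[v,v']\subset[v_0,v_*]$ and $\phi=\Phi(s,v)$, repeated use of \eqref{left ideal} gives
\begin{equation}\label{euler}
\kappa_\phi\big(S(\{s\}\times J')\,X\big)=E_{J'}X,\qquad X\in\HH_M.
\end{equation}
The matrices $R_{J'}$ preserve every $\HH_m$, and $|R_{J'}|\lesssim1$ by Lemma \ref{linear}.

\medskip

\noindent{\bf Step 2: the initial end of the strip.} We claim that
\begin{equation}\label{start}
X(v_*)=X_*+O\big((Ka)^{M+1}\big),\qquad |X_*^k|\lesssim a^k\quad(k\leq M),
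\end{equation}
where the superscript $k$ denotes the part of length $k$. For a rectangle we take $X_*=X(v_*)$ and use \eqref{incoming} and Lemma \ref{extension}.

For a triangle, let $\Q'$ be the triangle over $I'$ and $\phi=\Phi(s,s)$. Then $S(\partial_+\Q')$ consists of normal words, and $\kappa_\phi S(\partial_+\Q')=X(v_*)$. So Lemma \ref{stokes} gives the first part of \eqref{start} with $X_*=\kappa_\phi S(\partial_-\Q')$. Since $\kappa$ does not increase length, $X_*^k$ only involves the $S^m(\partial_-\Q')$ with $m\geq k$. These are $O(a^m)$ by \eqref{incoming} and Lemma \ref{extension}, which proves the second part.

\medskip

\noindent{\bf Step 3: propagation along the strip.} Choose $v_0\leq v_1\leq\dots\leq v_q=v_*$ with
\begin{equation*}
\omega([v_{i-1},v_i])\leq a^p,\qquad q\leq2\varepsilon_1^pa^{-p}.
\end{equation*}
For the control $K^p\omega$, the rectangle $\Q_i=I'\times[v_{i-1},v_i]$ has size at most $Ka$. Let $\phi=\Phi(s,v_{i-1})$. Using Lemma \ref{stokes}, then \eqref{chen} and \eqref{euler}, and finally Lemma \ref{linear}, we obtain
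\begin{align*}
X(v_{i-1})=\kappa_\phi S(\partial_+\Q_i)&=\kappa_\phi S(\partial_-\Q_i)+O\big((Ka)^{M+1}\big)\\
&=E_{[v_{i-1},v_i]}X(v_i)+O\big((Ka)^{M+1}\big)\\
&=R_{[v_{i-1},v_i]}X(v_i)+O\big((Ka)^{M+1}\big).
\end{align*}
We iterate this relation. The $i$-th error is multiplied by the bounded matrix $R_{[v_0,v_{i-1}]}$. Together with \eqref{start}, this gives
\begin{equation*}
X(v_0)=R_{[v_0,v_*]}X_*+O\big(\varepsilon_1^pK^{M+1}a^{M+1-p}\big).
\end{equation*}

\medskip

\noindent{\bf Step 4: the choice of constants.} Since $R_{[v_0,v_*]}$ is bounded and does not increase length, the part of length $k$ of $R_{[v_0,v_*]}X_*$ is $O(a^k)$. Recall that $M+1-p>N$. Thus, for some $C_0\geq1$ depending only on $p$ and $\Gamma$,
\begin{equation*}
|S^k(I'\times\{v_0\})|\leq C_0\big(1+\varepsilon_1^pK^{M+1}\big)a^k,\qquad 1\leq k\leq N.
\end{equation*}
We may assume that $C_0$ also works for the reflected system. We take $K=4C_0$, and then $\varepsilon_1$ so small that $K\varepsilon_1\leq1$ and $\varepsilon_1^pK^{M+1}\leq1$. The right side is at most $2C_0a^k\leq(Ka/2)^k$. This is the required improvement, and \eqref{bootstrap} is proved.

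\medskip

It remains to prove \eqref{transport}. We now use \eqref{propagator} with $Y=\Phi(u,\cdot)$ and the $n\times n$ matrices $(A_j)^l_i=-\Gamma^l_{ij}$. By \eqref{null equation}, $R_{[v,v']}\partial_u\Phi(u,v')$ is independent of $v'$, so it equals $\partial_u\Phi(u,v)$. The first estimate follows from \eqref{bootstrap} and Lemma \ref{linear}. The second follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Time reversal preserves the class of systems and the value of $\|z\|_p$, so we only consider $t\geq0$. If $\|z\|_p=0$, the solution is constant. Otherwise, Remark \ref{existence of controls} gives a control for $z$ with $\omega(\R)\leq(2\|z\|_p)^p$. We take $\varepsilon_0=\varepsilon_1/2$, so that every triangle has size at most $\varepsilon_1$.

Proposition \ref{a priori} applies to the local solution on any triangle, for all $T<T^*$. The estimates \eqref{transport} with $v'=u$ and $u'=v$ are exactly \eqref{pointwise}. Hence $\partial\Phi$ stays bounded, and $T^*$ is the height of the triangle. As the triangle is arbitrary, the solution is global. It is $p$-regular by \eqref{bootstrap}. Finally, \eqref{transport} and \eqref{pointwise} give
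\begin{equation*}
|\partial_u\Phi(u,v)-\partial_u\Phi(u,v')|\lesssim\omega((-\infty,v'])^{1/p}\,|\partial_u\Phi(u,u)|,\qquad v<v'\leq u.
\end{equation*}
So $\partial_u\Phi(u,v)$ converges as $v\to-\infty$, locally uniformly in $u$. The same argument applies to $\partial_v\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We may assume that $\eta>0$. By Remark \ref{existence of controls}, after increasing $\omega(\R)$ by at most $N+1$, we may also assume that $\omega$ is a control and that the bounds
\begin{equation}\label{difference}
|\Phi-\tilde\Phi|\leq\eta',\qquad |S^k(\sigma)-\tilde S^k(\sigma)|\leq\eta'\,\omega(\sigma)^{k/p}\quad(k\leq N)
\end{equation}
hold on the diagonal with $\eta'=\eta$. Here $\tilde S^k$ refers to $\tilde\Phi$. Fix an integer $m\geq3^p\omega(\R)\varepsilon_1^{-p}$, and put
\begin{equation*}
C_1=(3K)^N,\qquad \eta_*=C_1^{-m},\qquad \eta_h=C_1^h\eta.
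\end{equation*}
Take any triangle, and let $T$ be smaller than the existence time of $\tilde\Phi$ on it. Divide its base into consecutive intervals $I_1,\dots,I_m$ of equal $\omega$-measure. This divides it into the triangles $\Q_{ii}$ over $I_i$ and the rectangles $\Q_{ij}=I_i\times I_j$, $i>j$. They have size at most $\varepsilon_1$ for the control $3^p\omega$.

We claim that \eqref{difference} holds on $\Q_{ij}\cap\{t\leq T\}$ with $\eta'=\eta_{h+1}$, where $h=i-j$. We use induction on $h$. The past boundary of $\Q_{ij}$ lies on the diagonal if $h=0$, and in $\Q_{i-1,j}\cup\Q_{i,j+1}$ otherwise. So \eqref{difference} holds there with $\eta'=\eta_h\leq1$. Regard $(\Phi,\tilde\Phi)$ as an $\A^n$-valued solution, with the parameter $\eta_h$ in the norm of $\A$. On the past boundary it satisfies $|S^k(\sigma)|\leq3\omega(\sigma)^{k/p}$. Proposition \ref{a priori}, with the control $3^p\omega$, then proves the claim.

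Applying \eqref{transport} in each cell, we bound $\partial\tilde\Phi$ independently of $T$. Hence $\tilde\Phi$ is global, and $|\Phi-\tilde\Phi|\leq C_1^m\eta$. Within each cell we have $|\tilde S^k(\sigma)|\leq2\omega(\sigma)^{k/p}$. Every null segment splits into at most $m$ such pieces, so \eqref{chen} shows that $\tilde\Phi$ is $p$-regular.
\end{proof}

\section{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{besov}]
We show that $\|z\|_2\lesssim\|z'\|_{L^1+\dot B^{-1/2}_{2,1}}$. Write $z'=z_*'+f$ with $z_*'\in L^1$ and $f\in\dot B^{-1/2}_{2,1}$, and put
\begin{equation*}
z_j=\partial_x^{-1}P_jf,\qquad c_j=2^{-j/2}\|P_jf\|_{L^2},\qquad c_*=\|z_*'\|_{L^1}.
\end{equation*}
Then $\|z_j\|_{L^2}\lesssim2^{-j/2}c_j$ and $\|z_j'\|_{L^2}=2^{j/2}c_j$. For any $2^{-j}$-separated points $x_i$, the Sobolev inequality on intervals of length $2^{-j}$ gives
\begin{equation}\label{sampling}
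\sum_i|z_j(x_i)|^2\lesssim2^j\|z_j\|_{L^2}^2+2^{-j}\|z_j'\|_{L^2}^2\lesssim c_j^2.
\end{equation}
In particular, $z=z_*+\sum_jz_j$ up to a constant, with uniform convergence. For $I=[s,s']$ let $B_I(g,h)=\int_I(g-g(s))\otimes dh$. We claim that, for all $\mathcal P$ and all $j,k\in\mathbb Z\cup\{*\}$,
\begin{equation}\label{bilinear}
\sum_{I\in\mathcal P}|S^1_I(z_j)|^2\lesssim c_j^2,\qquad\sum_{I\in\mathcal P}|B_I(z_j,z_k)|\lesssim c_jc_k.
\end{equation}

The first bound is clear for $j=*$. For $j\in\mathbb Z$, call $I$ short if $|I|\leq2^{-j}$, and long otherwise. The short intervals contribute at most $2^{-j}\|z_j'\|^2_{L^2}$. For the long ones we apply \eqref{sampling} to the left endpoints and to the right endpoints.

We turn to the second bound. Since $B_I(g,h)+B_I(h,g)^{T}=S^1_I(g)\otimes S^1_I(h)$, the first bound allows us to exchange $j$ and $k$. If $k=*$, the sum is at most $c_*$ times the oscillation of $z_j$. So let $j\geq k$ be integers. By the Cauchy--Schwarz inequality, the short intervals contribute at most $2^{-j}\|z_j'\|_{L^2}\|z_k'\|_{L^2}\leq c_jc_k$. The long ones contribute at most
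\begin{equation*}
\|z_j\|_{L^2}\|z_k'\|_{L^2}+\sum_{I\text{ long}}|z_j(\min I)|\,|S^1_I(z_k)|\lesssim c_jc_k.
\end{equation*}
This proves \eqref{bilinear}.

When one argument of $B_I$ is a fixed absolutely continuous path, $B_I$ is continuous in the other for uniform convergence. Hence $S^2_I(z)=\sum_j\sum_kB_I(z_j,z_k)$. Summing \eqref{bilinear}, we get $\|z\|_2\lesssim c_*+\sum_{j\in\mathbb Z}c_j$, and Theorem \ref{main theorem} applies. The last assertion follows because $\partial_x$ maps $H^1$ into $\dot B^{-1/2}_{2,1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
We take $p=5/2$ and use the usual chaining argument for random rough paths, see \cite{FV}. Let $b=\|(f,g)\|_{L^2}$ and
\begin{equation*}
m_j(I)=\int_I\chi(x-j)|(f,g)|\,dx,\qquad \nu(I)=\sum_jm_j(\R)\,m_j(I).
\end{equation*}
Then $\nu$ is a measure without atoms, $\nu(\R)\lesssim b^2$, and $\sum_jm_j(I)^2\leq\nu(I)$. The tensors $S^1_I$ and $S^2_I$ are polynomials in the signs. The coefficient of $\epsilon_j$ in $S^1_I$ is at most $m_j(I)$, and that of the ordered pair $\epsilon_i\epsilon_j$ in $S^2_I$ is at most $m_i(I)m_j(I)$. So $\|S^k_I\|_{L^2(\mathbb P)}\lesssim\nu(I)^{k/2}$ for $k=1,2$.

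Bonami's inequality \cite{Bo} states that $\|P\|_{L^q}\leq(q-1)^{k/2}\|P\|_{L^2}$ for $q\geq2$ and every polynomial $P$ of degree at most $k$ in independent signs. Therefore
\begin{equation*}
\rho_I=\max\big(|S^1_I|,(2|S^2_I|)^{1/2}\big)\qquad\text{satisfies}\qquad\|\rho_I\|_{L^q(\mathbb P)}\lesssim\sqrt{q\,\nu(I)}.
\end{equation*}
By \eqref{chen}, $\rho$ is subadditive on adjacent intervals.

Fix a compact interval $I_0$ and bisect it repeatedly with respect to $\nu$. Let $\rho_m$ be the maximum of $\rho$ over generation $m$, and let $\Lambda=\sum_m2^{m/p}\rho_m$. For $q\geq20$,
\begin{equation*}
\|\Lambda\|_{L^q(\mathbb P)}\lesssim\sqrt q\,b\sum_m2^{m(\frac1p+\frac1q-\frac12)}\lesssim\sqrt q\,b.
\end{equation*}
Let $I\subset I_0$ with $\nu(I)=\tau\nu(I_0)$. Up to $\nu$-null intervals, on which $z$ is constant, $I$ is a union of intervals of generations $m$ with $2^{-m}\leq\tau$, at most two from each generation. Hence $\rho_I\leq2\tau^{1/p}\Lambda$, and so $\|z|_{I_0}\|_p\leq2\Lambda$. Letting $I_0$ increase to $\R$ and using Markov's inequality, we find
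\begin{equation*}
\mathbb P\big(\|z\|_p>\varepsilon_0\big)\leq(C\sqrt q\,b/\varepsilon_0)^q,\qquad q\geq20.
\end{equation*}
We choose $q=(\varepsilon_0/(eCb))^2$. If this number is less than $20$, the statement is trivial.
\end{proof}

\begin{remark}\label{random sharp}
Consider Nirenberg's equation $L\Lb\varphi=L\varphi\,\Lb\varphi$. The function $e^{-\varphi}$ is a free wave, so for $F=0$ we have $e^{-\varphi}=1-\frac12\int_{x-t}^{x+t}G$. Take $f=0$ and $g=\varepsilon(1+x^2)^{-1/4}$, which just fails to be in $L^2$. Then $\sum_{j\geq 0}m_j(\R)^2=\infty$, so $\int_0^xG$ is almost surely unbounded from above as $x\to+\infty$. The solution thus blows up almost surely, for every $\varepsilon>0$.
\end{remark}

\section{The proof of the blow-up theorem}

We reduce \eqref{example} to a scalar controlled differential equation. We then use the classical fact that many small commutator loops produce a motion along a Lie bracket.

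\medskip

\noindent{\bf Step 1: the reduction.} Let $X$ be a polygonal path in $\R^2$. Parametrize it smoothly by $\R$, with $X'$ compactly supported, and take $F=0$ and $G=-2X'$. Then $|S^k_I(z)|=2^k|S^k_I(X)|$.

Suppose that \eqref{example} has a smooth solution for $t\geq0$, and let $\psi=\Phi^1+\Phi^2$. The equations say that $e^{-l\psi}\partial_u\Phi^l$ is independent of $v$. On the diagonal it equals $-(X^l)'(u)$. Fix $v$ to the left of the support of $X'$. Then $\zeta(u)=e^{-\psi(u,v)}$ is a \emph{positive} solution of
\begin{equation}\label{ode}
d\zeta=dX^1+\zeta^{-1}dX^2
\end{equation}
along the whole path, with initial value $1$. We will construct paths for which this is impossible.

Neither this property nor (a) and (b) depend on the parametrization. If $X'$ is supported in $[0,1]$, we may replace $X(x)$ by $X(\mu\log x)$, extended as a constant to $x\leq1$. For $0<\mu\leq1$, the new $G$ is supported in $[1,e^{1/\mu}]$ and satisfies $|\partial_x^kG|\leq C_k\mu x^{-1-k}$. So $\int(1+|x|)|\partial_x^kG|^2dx=O(\mu)$, which gives the last assertion of Theorem \ref{blow up}.

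\medskip

\noindent{\bf Step 2: the paths.} Let $N\geq2$ be an integer and let $e_1,e_2$ be the standard basis of $\R^2$. Define the tensor of order $N$
\begin{equation*}
\mathfrak b=(-1)^N[e_1,[e_1,\dots[e_1,e_2]\dots]],\qquad|\mathfrak b|\leq2^{N-1}.
\end{equation*}
We call a polygonal path $\gamma$ an \emph{$N$-loop} if $S^k(\gamma)=0$ for $1\leq k<N$ and $S^N(\gamma)=\mathfrak b$. Such loops exist. Let $c_1$ be the segment $(-1)^Ne_2$, and let $c_{k+1}$ be the concatenation of $e_1$, $c_k$, $-e_1$ and the reverse of $c_k$. By \eqref{chen}, $\gamma_*=c_N$ is an $N$-loop. We denote its length by $\lambda$.

Fix an $N$-loop $\gamma$ and $0<\delta<1$. The vector fields in \eqref{ode} are $V_1=\partial_\zeta$ and $V_2=\zeta^{-1}\partial_\zeta$. Substituting them into $\mathfrak b$ gives $-(N-1)!\,\zeta^{-N}\partial_\zeta$. Let $\ell>0$ be small, depending on $\gamma$ and $\delta$. By Taylor expansion, the solution of \eqref{ode} along $\ell\gamma$ that starts at $\zeta_0\in[\delta,1]$ stays positive and ends at
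\begin{equation*}
\zeta_0-(N-1)!\,\ell^N\zeta_0^{-N}+O_{\gamma,\delta}(\ell^{N+1})\leq\zeta_0-\tfrac12(N-1)!\,\ell^N.
\end{equation*}
So, starting from $1$, the solution enters $(0,\delta]$ after $m$ copies of $\ell\gamma$, where
\begin{equation}\label{number of loops}
m\ell^N\leq3/(N-1)!.
\end{equation}
Let $X$ consist of these $m$ copies followed by the segment $-\delta e_1$. On the last segment $\zeta$ reaches $0$, so there is no global solution. It remains to choose the parameters.

\medskip

\noindent{\bf Case (a).} We take $N=\lfloor p\rfloor$. Since $\|X\|_{p,N-1}\leq\|X\|_{N,N-1}$, we may assume that $p=N$. For a path $\gamma$ and an interval $I$, let $\varrho_I(\gamma)$ be the infimum of the lengths of the paths that have the same iterated integrals as $\gamma|_I$ up to order $N-1$. Then $|S^k_I(\gamma)|\leq\varrho_I(\gamma)^k$ for $k<N$. By \eqref{chen}, $\varrho_I(\gamma)$ is a pseudometric in the endpoints of $I$. Put
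\begin{equation*}
h(\gamma)=\sup_I\varrho_I(\gamma)\,|I|^{-1/N}.
\end{equation*}
We claim that for every $j\geq0$ there is a piecewise affine $\gamma_j:[0,1]\to\R^2$ with
\begin{equation*}
S^k(\gamma_j)=0\quad(1\leq k<N),\qquad S^N(\gamma_j)=j\,\mathfrak b,\qquad h(\gamma_j)<3\lambda.
\end{equation*}

Let $\gamma_0$ be constant. Given $\gamma_j$, with Lipschitz constant $\Lambda$, divide $[0,1]$ into $q$ equal intervals. On the first half of each, $\gamma_{j+1}$ runs through the corresponding piece of $\gamma_j$ at double speed. On the second half, it runs through $q^{-1/N}\gamma_*$ at constant speed. By \eqref{chen}, $\gamma_{j+1}$ has the required iterated integrals.

For large $q$, the speed of $\gamma_{j+1}$ is at most $2\lambda q^{1-1/N}$. So $\varrho_I(\gamma_{j+1})\leq2\lambda|I|^{1/N}$ if $|I|\leq1/q$. On intervals with endpoints in $q^{-1}\mathbb Z$, the two paths have the same $\varrho$. Hence, for all $I$,
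\begin{equation*}
\varrho_I(\gamma_{j+1})\leq\varrho_I(\gamma_j)+2\lambda q^{-1/N}+4\Lambda/q.
\end{equation*}
For $1/q\leq|I|\leq q^{-1/2}$ we use $\varrho_I(\gamma_j)\leq\Lambda|I|$, and the right side is at most $(2\lambda+o(1))|I|^{1/N}$ as $q\to\infty$. For $|I|\geq q^{-1/2}$ it is at most $(h(\gamma_j)+o(1))|I|^{1/N}$. A large $q$ thus gives $h(\gamma_{j+1})<3\lambda$, and the claim follows.

We use the $N$-loop $\gamma=j^{-1/N}\gamma_j$ in Step 2, and parametrize its $m$ copies by $[0,m]$. Complete copies do not contribute to $\varrho$. So $\varrho_I(X)\leq6\lambda j^{-1/N}\ell\,|I|^{1/N}$ for $I\subset[0,m]$. By \eqref{number of loops} and Minkowski's inequality,
\begin{equation*}
\|X\|_{N,N-1}\leq6\lambda(3/j)^{1/N}+\delta.
\end{equation*}
This is at most $\varepsilon/2$ if $j$ is large and $\delta$ is small.

\medskip

\noindent{\bf Case (b).} We take $\gamma=\gamma_*$. For a path $c$ let
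\begin{equation*}
W(c)=\sum_{k\geq0}(2/\varepsilon)^k|S^k(c)|.
\end{equation*}
By \eqref{chen}, $W$ is submultiplicative under concatenation. A path of length $b$ has $W\leq e^{2b/\varepsilon}$. Moreover, for small $\ell$,
\begin{equation*}
W(\ell\gamma_*)\leq1+2^{N-1}(2\ell/\varepsilon)^N+O_{N,\varepsilon}(\ell^{N+1})\leq\exp\big((4\ell/\varepsilon)^N\big).
\end{equation*}
Any piece $X|_I$ consists of at most $m$ complete loops, at most two partial loops and a part of the last segment. By \eqref{number of loops},
\begin{equation*}
W(X|_I)\leq\exp\Big(\frac{3(4/\varepsilon)^N}{(N-1)!}+\frac{2(2\lambda\ell+\delta)}{\varepsilon}\Big).
\end{equation*}
We choose $N$ large, then $\delta$ small, and finally $\ell$ small, so that the right side is at most $2$. The term $k=0$ in $W$ equals $1$. Hence $|S^k_I(z)|=2^k|S^k_I(X)|\leq\varepsilon^k$ for all $k\geq1$. This completes the proof of Theorem \ref{blow up}.

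\end{document}
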